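\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=1.1in, right=1.1in, top=1in, bottom=.9in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\bS{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\fm{\mathfrak{m}}
\def\eps{\epsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Tor}{\mathrm{Tor}}
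\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\cof}{/\!\!/}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\len}{len}

\numberwithin{equation}{section}

\begin{document}

\title[Betti numbers of $\irr_{d,n}(\RR)$ and $\irr_{d,n}(\CC)$]{Betti numbers of the spaces of real and complex\\ multivariate irreducible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Fix an integer $n \geq 2$, let $K$ be $\RR$ or $\CC$, and put $\eps = \dim_\RR K$. Write $\poly_{d,n}(K)$ for the space of polynomials over $K$ of total degree $d$ in $n$ variables, taken up to scalars, and $\irr_{d,n}(K)$ for the open subspace of those irreducible over $K$. Hyde \cite{hyde} found the compactly supported Euler characteristics of these spaces and left their cohomology open. For all $d$ and $n$, we determine the Betti numbers of $\irr_{d,n}(\RR)$ over every $\FF_p$, and those of $\irr_{d,n}(\CC)$ over $\FF_2$ and $\QQ$. We record them in the series
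\[
    \cB_{K,k} = \sum_{d\geq 1}\sum_{i \geq 0} \dim_k H^i_c(\irr_{d,n}(K);k)\, s^i t^d.
\]

Our main result concerns the prime $2$, where the answer is governed by binary expansions. Put $N_d = \binom{n+d}{n} - 1$. For an integer $w \geq 1$, let $\deg w$ be the $d$ with $N_{d-1} < w \leq N_d$. Thus $\poly_{d,n}(K)$ has one cell $K^w$ for each $w$ of degree $d$. Let $q$ be the largest power of $2$ with $q \leq n$, and call the intervals $[2qj, 2q(j+1))$, for $j\geq 0$, \textit{blocks}. Two integers are \textit{disjoint} if their binary expansions have no $1$ in the same place. We call $w$ \textit{decomposable} if $w = i + j$ for disjoint $i, j \geq 1$ with $\deg w = \deg i + \deg j$. An indecomposable $w > n$ is \textit{exceptional} if it lies in the same block as $N_{\deg w - 1}$. Set
\[
    \Psi_n(s,t,x) = 1 - s\sum_{w \text{ indec.}} x^w t^{\deg w} + s^2 \sum_{w \text{ dec.}} x^w t^{\deg w} - (s^2 + s^3)\sum_{w \text{ exc.}} x^w t^{\deg w + 1}.
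\]

We also need a logarithm which depends on a prime $p$. For $m \geq 1$, with $m$ odd if $p$ is odd, let
\[
    \Theta_m(t) = \sum s^{m + a + i_1 + \ldots + i_a}\, t^{p^a},
\]
summed over all $a \geq 0$ and all sequences with $1 < i_1 \leq (p-1)m$, $1 < i_{j+1} < p i_j$, and $i_j \equiv 0, 1 \bmod 2p - 2$. For $p$ odd and $m$ even, let $\Theta_m(t) = s^{-1}\Theta_{m+1}(t) + \Theta_{2m+1}(t^2)$. Every series in $1 + s^2t\,\ZZ[\![s,t]\!]$ is uniquely a product of integer powers of the binomials $1 - s^{m+1}t^d$ with $d, m \geq 1$, and we define
\[
    \cL_p\Big(\prod_{d,m}(1 - s^{m+1}t^d)^{a_{d,m}}\Big) = \sum_{d,m} a_{d,m}\,\Theta_m(t^d).
\]

\begin{thm}
\label{thm two}
For all $n \geq 2$ and for $K = \RR$ or $\CC$,
\[
    \cB_{K,\FF_2} = \cL_2\big(\Psi_n(s,t,s^\eps)\big) - (s + s^2)\,\Theta_{2\eps q - 1}(t^2).
\]
\end{thm}

\begin{example}
For $n = 2$ the numbers $N_d$ are $2, 5, 9, 14, 20, \ldots$. The decomposable numbers up to $14$ are $3, 6, 7, 10, 11$, and the first exceptional number is $23$. The theorem gives
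\begin{align*}
    \cB_{\RR,\FF_2} = {}& (s + s^2)t + s^5t^2 + (s^6 + s^7 + s^8 + s^9)t^3\\
    &+ (2s^8 + 3s^9 + 3s^{10} + 2s^{11} + s^{12} + s^{13} + s^{14})t^4 + \ldots.
\end{align*}
Thus the space of real plane quartics irreducible over $\RR$ has total mod $2$ Betti number $13$. Its compactly supported Euler characteristic is $1$, as predicted by \cite{hyde}.
\end{example}

At $s = -1$, Theorem \ref{thm two} becomes Hyde's higher cyclotomic identity evaluated at $x = \chi_c(K)$, from which he deduced that $\chi_c(\irr_{d,n}(\RR))$ is always $0$ or $\pm 1$. He suggested that this might reflect a cell decomposition controlled by the digits of $n$. Any such decomposition must be large, since the mod $2$ Betti numbers grow at least exponentially in $d$ (Corollary \ref{cor growth}).

The odd primes are much simpler over $\RR$.

\begin{thm}
\label{thm odd}
For all $n \geq 2$ and all odd primes $p$,
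\[
    \cB_{\RR,\FF_p} = \cL_p\Big(1 - s(1 + st)\sum_{d \geq 1,\ N_d \text{ odd}} s^{N_d}t^d\Big).
\]
\end{thm}

Over $\CC$, Chen \cite{chen} computed the homology of $\irr_{d,n}(\CC)$ in a range of low dimensions. He also proved that $H^i_c(\irr_{d,n}(\CC);\QQ)$ stabilizes as $n \to \infty$, and studied the limit for $d \leq 4$. Asvin G and O'Desky \cite{GO} computed the class of the variety of irreducible hypersurfaces in the Grothendieck ring, which determines alternating sums of mixed Hodge numbers. We find the individual numbers
\[
    b_{d,w,h} = \dim \Gr^W_{2w} H_c^{2w+h}(\irr_{d,n}(\CC);\QQ).
\]

\begin{thm}
\label{thm hodge}
For all $n \geq 2$ the groups $H^i_c(\irr_{d,n}(\CC);\QQ)$ are mixed Tate, and
\[
    \prod_{d \geq 1}\prod_{w,h \geq 0}\Big(\frac{1}{1 - z^{h+1}x^wt^d}\Big)^{(-1)^h b_{d,w,h}} = \frac{1 + zt(x + \ldots + x^{n-1}) + z(1 - zt)V}{1 - zx^nt},
\]
where $V = \sum_{e\geq 2}(x^{N_{e-1} + n + 1} + \ldots + x^{N_e})t^e$.
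\end{thm}

The exponents in such a product are unique, and can be found by M\"obius inversion.

\begin{example}
The compactly supported Poincar\'e polynomial of $\irr_{4,2}(\CC)$ over $\QQ$ is
\[
    s^{14} + s^{16} + s^{17} + 2s^{19} + 2s^{21} + s^{24} + s^{26} + s^{28}.
\]
In the other direction, the right side of Theorem \ref{thm hodge} is $1 + ztx/(1-x)$ modulo $x^{n+1}$. Hence Chen's stable Betti numbers in degree $d$ are the coefficients of
\[
    \frac{s^{d-1}}{d}\sum_{e \mid d}\mu(e)(-1)^{d + d/e}\Big(\frac{s^{2e}}{1 - s^{2e}}\Big)^{d/e}.
\]
This agrees with the appendix to the arXiv version of \cite{chen} for $d \leq 2$. It differs from the calculations sketched there for $d = 3$, where we get $s^{10}/((1-s^2)^2(1-s^6))$, and for $d = 4$, where the coefficient of $s^{11}$ is $0$.
\end{example}

All three theorems start from the fact that polynomials form a commutative monoid which, as a set, is free on the irreducibles. We deduce that $H^*_c(\irr_{d,n}(K))$ is dual to the Andr\'e--Quillen homology of the chains on this monoid. Andr\'e--Quillen homology of commutative monoid spaces was studied by Arone and Brantner \cite{AB}. Related methods were applied to configuration spaces by Randal-Williams \cite{RW} and to inclusion-exclusion by Das and Howe \cite{DH}. We rely on the computation of the Andr\'e--Quillen homology of trivial algebras, due to Goerss \cite{goerss} for $p = 2$ and to Arone and Brantner for odd $p$, and this is the source of the series $\Theta_m$. Over $\FF_2$ our algebra is not trivial, and most of the work goes into finding its structure.

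\subsection{Organization}
Section \ref{sec indec} translates the problem into Andr\'e--Quillen homology, and Section \ref{sec hodge} proves Theorem \ref{thm hodge}. Section \ref{sec ext} contains general results on square-zero extensions. Section \ref{sec model} builds an explicit model for our algebra over $\FF_2$, and Section \ref{sec series} evaluates its Poincar\'e series. Theorems \ref{thm two} and \ref{thm odd} are proved in Section \ref{sec conclusion}.

\section{Irreducible polynomials as derived indecomposables}
\label{sec indec}

We begin with conventions. Let $k$ be a field. An \textit{algebra} is a graded simplicial commutative $k$-algebra $B = \bigoplus_{d \geq 0}B_d$ with $B_0 = k$ and every $\pi_iB_d$ finite dimensional. We call $d$ the \textit{degree} and $i$ the \textit{dimension}. Ordinary graded rings are regarded as constant simplicial ones. We write $\fm_B$ for the augmentation ideal and $B_{<c}$ for the quotient of $B$ by its part of degree at least $c$. For a graded simplicial vector space $U$ we put $\ch U = \sum \dim(\pi_iU_d)s^it^d$, and we write $U[1]$ for its suspension. A further grading, called \textit{weight}, is sometimes recorded by a variable $x$.

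Tensor products over algebras are derived. Put
\[
    B \cof A = B \otimes_A k, \qquad \Sigma B = k \otimes_B k, \qquad \Phi(B) = 1/\ch \Sigma B.
\]
Let $LB$ be the derived functor of $\fm_B/\fm_B^2$, so that $\pi_*LB$ is the Andr\'e--Quillen homology of $B$ with coefficients in $k$. We write $A \ltimes W$ for the split square-zero extension of $A$ by a module $W$. An algebra is \textit{trivial} if it is equivalent to some $k \ltimes U$. The bar complex gives $\Phi(k \ltimes U) = 1 - s\ch U$. The following facts are standard; see \cite{quillen, goerss}.

\begin{enumerate}[label=(S\arabic*)]
\item A map $A \to B$ gives a cofiber sequence $LA \to LB \to L(B\cof A)$. In particular $L\Sigma B \simeq LB[1]$.
\item Up to homotopy, maps $B \to k \ltimes U$ correspond to linear maps $LB \to U$.
\item Attaching cells one degree at a time gives a model of $B$ whose cells are indexed by a basis of $\pi_*LB$. This has three consequences. A map inducing an equivalence on $L$ is an equivalence. A map $B \to C'$ lifts up to homotopy along $C \to C'$ if $\pi_i(C'_d, C_d) = 0$ whenever $\pi_i(LB)_d \neq 0$. If $\pi_*\fm_B$ vanishes in degrees below $c$, then $\fm_B \to LB$ is an equivalence in degrees below $2c$.
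\item There is a spectral sequence $\Tor^{\pi_*A}(\pi_*B,k) \Rightarrow \pi_*(B \cof A)$. It collapses if $A \to B$ respects a grading for which, in both algebras, the $w$th piece has homotopy only in dimension $cw$, for a fixed $c$. We call an algebra with such a grading \textit{pure}.
\end{enumerate}

\begin{defn}
For $d\geq 1$, let $X_d \cong \PP^{N_d}(K)$ be the space of nonzero forms of degree $d$ in $x_0, \ldots, x_n$, up to scalars. Let $Z_d \subseteq X_d$ be the closed subset of reducible forms. Multiplication makes $X = \bigsqcup X_d$ a commutative semigroup, so its singular chains form an algebra $\cR = k \oplus k\,\Sing X$. Let $\tau \in \cR_1$ be the vertex $x_0$, and put $R = \cR \cof k[\tau]$.
\end{defn}

Setting $x_0 = 1$ identifies $X_d \setminus Z_d$ with $\irr_{d,n}(K)$ for $d \geq 2$, and $X_1 \setminus \{x_0\}$ with $\irr_{1,n}(K)$.

\begin{thm}
\label{thm indec}
For every $n\geq 1$ there are isomorphisms $\pi_i(L\cR)_d \cong H_i(X_d, Z_d;k)$, under which $\fm_\cR \to L\cR$ induces the natural map $H_i(X_d) \to H_i(X_d,Z_d)$. Consequently $\ch LR = \cB_{K,k}$.
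\end{thm}

\begin{proof}
Let $\bS X = \bigsqcup_{j \geq 1}\Sym^j X$ be the free commutative semigroup on $X$. The spaces $Y_a = \bS^{a+1}X$ form the monadic resolution $Y_\bullet \to X$. Let $Y'_a \subseteq Y_a$ be the set of products, which is the union of the components whose outermost exponent $j$ is at least $2$. These form a simplicial subspace lying over $Z = \bigsqcup Z_d$. In each degree, all these spaces are compact and semialgebraic.

The fiber $Y_\bullet(f)$ over $f \in X$ is a contractible simplicial set, by the extra degeneracy. Forget the topology for a moment. By unique factorization, $k \oplus kX$ is the polynomial ring on the irreducible forms, and $k \oplus kY_\bullet$ is a free resolution of it. The complex $kY_\bullet(f)/kY'_\bullet(f)$ is the summand of its derived indecomposables indexed by $f$, so it is acyclic when $f$ is reducible. Therefore both $Y_\bullet \to X$ and $Y'_\bullet \to Z$ have fibers with the homology of a point. By proper base change both maps induce isomorphisms in cohomology, so
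\begin{equation}
\label{eqn descent}
    H^*(X_d,Z_d) \cong H^*(Y_{\bullet}, Y'_{\bullet})_d.
\end{equation}

On the other hand, the diagonal of $k \oplus k\,\bS^{\bullet+1}\Sing X$ is a free resolution of $\cR$. Symmetric powers commute with realization and preserve homotopy equivalences, so $\bS^{a}\Sing X \to \Sing\, \bS^{a}X$ is a weak equivalence for every $a$. Hence the indecomposables of this resolution compute $H_*(Y_\bullet,Y'_\bullet)$. This proves the first assertion. The second follows from (S1), since $H^*(X_d,Z_d) = H^*_c(X_d \setminus Z_d)$ and passing from $\cR$ to $R$ removes just the class of $\tau$.
\end{proof}

\section{Mixed Hodge numbers}
\label{sec hodge}

In this section $K = \CC$ and $k = \QQ$, except that Lemma \ref{lem standard} holds over any field. Let $\cA \subseteq \QQ[x,t]$ be the ordinary ring spanned by the $x^wt^d$ with $0 \leq w \leq N_d$. It is graded by the degree $d$ and the weight $w$.

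\begin{lemma}
\label{lem weights}
The groups $H^*_c(X_d \setminus Z_d)$ are mixed Tate, and $\Gr^W_{2w}H^{2w+h}_c(X_d \setminus Z_d)$ is dual to the part of $\pi_hL\cA$ of degree $d$ and weight $w$.
\end{lemma}

\begin{proof}
Multiplication $X_a \times X_b \to X_{a+b}$ pulls $\mathcal{O}(1)$ back to $\mathcal{O}(1,1)$. Hence $[\PP^i][\PP^j] = \binom{i+j}{i}[\PP^{i+j}]$ in homology, and sending $w![\PP^w] \in H_{2w}(X_d)$ to $x^wt^d$ identifies $\QQ \oplus H_*(X)$ with $\cA$.

Since $Y_h \setminus Y'_h = \bS^hX$, equation \eqref{eqn descent} gives a spectral sequence
\[
    E_1^{h,j} = H^j(\bS^hX)_d \Rightarrow H_c^{h+j}(X_d \setminus Z_d).
\]
It comes from a pair of simplicial projective varieties, so it respects mixed Hodge structures \cite[\S 8.3]{deligne}. Each component of $\bS^hX$ is a finite quotient of a product of projective spaces. Thus $E_1^{h,j}$ vanishes for odd $j$ and is a sum of copies of $\QQ(-w)$ for $j = 2w$, and the sequence degenerates at $E_2$. By the K\"unneth formula and transfer, $E_1$ is dual to the complex of indecomposables of the monadic resolution of $\cA$.
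\end{proof}

The next lemma is the usual degeneration to a monomial ring. We will use it again in Section \ref{sec series}. The \textit{length} $\len \mu$ of a monomial $\mu$ is its number of factors.

\begin{lemma}
\label{lem standard}
Let $B$ be an ordinary algebra with a homogeneous basis and a set of generators, such that the nonzero values of the monomials in the generators are exactly the basis elements. Fix a monomial order in which longer monomials are larger. Call a monomial \emph{standard} if its value is nonzero and it is the largest monomial with that value. Suppose that the generators are standard, and that a monomial is standard whenever all its quadratic divisors are. Then
\[
    \Phi(B) = \sum_{\mu \text{ standard}} (-s)^{\len \mu}\, x^{\mathrm{weight}(\mu)}\, t^{\deg \mu}.
\]
If $B$ is graded by length, then it is Koszul.
\end{lemma}

\begin{proof}
Label each basis element by its standard monomial. The product of the elements labelled $\mu$ and $\mu'$ is zero or has label at least $\mu\mu'$. So the product of labels filters the bar complex of $B$. The associated graded is the bar complex of the polynomial ring modulo the nonstandard monomials. This ring is defined by quadratic monomials, so it is Koszul by Fr\"oberg \cite{froberg}. That is, its $\Tor_h$ is concentrated in length $h$. The differentials of the resulting spectral sequence lower $h$ and do not lower length, so they vanish. Both claims follow.
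\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hodge}]
The differences $N_d - N_{d-1} = \binom{n+d-1}{n-1}$ increase with $d$, and $N_1 = n$. Hence
\begin{equation}
\label{eqn convex}
    N_a + N_b \leq N_{a+b-1} + n \qquad (a, b \geq 1).
\end{equation}
Consider the elements $u_i = x^it$ for $0 \leq i \leq n$, and $v_{e,j} = x^jt^e$ for $e \geq 2$ and $N_{e-1} + n < j \leq N_e$. Order the monomials in these elements by length, then by the exponent of $u_n$, then by the exponent of $u_0$, breaking ties by any monomial order.

Given $x^wt^d \in \cA$ with $d\geq 1$, let $e \geq 1$ be least with $w \leq N_e + (d - e)n$. By \eqref{eqn convex}, a monomial of length $\ell$ and degree $d$ has weight at most $N_{d - \ell + 1} + (\ell - 1)n$. So every monomial with value $x^wt^d$ has length at most $d - e + 1$.

If $e \geq 2$, this length is attained by $v_{e,j}u_n^{d-e}$ with $j = w - (d-e)n$. No other monomial of this length and value has as many factors $u_n$. If $e = 1$, the longest monomials are products of $d$ of the $u_i$. The largest of them has $\lfloor w/n \rfloor$ factors $u_n$ and at most one factor other than $u_0$ and $u_n$. Thus our elements generate $\cA$, and the standard monomials are
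\[
    u_0^au_n^b, \qquad u_0^au_iu_n^b \quad (0 < i < n), \qquad v_{e,j}u_n^b.
\]
These are exactly the monomials with no divisor $u_iu_{i'}$ ($0 < i, i' < n$), $v_{e,j}u_i$ ($i < n$), or $v_{e,j}v_{e',j'}$. Lemma \ref{lem standard} applies, and with $z = -s$ it gives
\[
    \Phi(\cA) = \frac{1}{1 - zx^nt}\Big(\frac{1 + zt(x + \ldots + x^{n-1})}{1 - zt} + zV\Big).
\]

In characteristic zero, $\Tor^\cA(\QQ,\QQ)$ is the free graded-commutative algebra on $\pi_*L\cA[1]$ \cite{quillen}. So a basis element of $\pi_hL\cA$ of degree $d$ and weight $w$ contributes the factor $(1 - z^{h+1}x^wt^d)^{-(-1)^h}$ to $\Phi(\cA)$. Now apply Lemma \ref{lem weights}, and remove the factor $1/(1 - zt)$, which comes from the point $x_0 \in X_1$.
\end{proof}

\section{Square-zero extensions}
\label{sec ext}

Let $k = \FF_p$. We want to compare $\ch LB$ with $\Phi(B)$, which is much easier to compute.

\begin{defn}
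If $\pi_0\fm_B = 0$, the \textit{defect} of $B$ is $\delta(B) = \ch LB - \cL_p(\Phi(B))$.
\end{defn}

\begin{thm}[Goerss \cite{goerss}, Arone--Brantner \cite{AB}]
\label{thm trivial}
If $\pi_0U = 0$, then $\ch L(k \ltimes U) = \cL_p(1 - s\ch U)$. That is, trivial algebras have defect zero.
\end{thm}

In \cite{AB} the result is phrased in terms of a basis. Each Lyndon word in a basis of $\pi_*U$, with letters of degrees $d_i$ and dimensions $m_i$, contributes $\Theta_m(t^d)$, where $d = \sum d_i$ and $m + 1 = \sum(m_i + 1)$. The two forms agree because Lyndon factorization gives $1 - s\ch U = \prod(1 - s^{m+1}t^d)$, the product running over these words.

\begin{lemma}
\label{lem defect}
Suppose that $A \to B$ induces an injection $\pi_*\Sigma A \to \pi_*\Sigma B$. Then $\Phi(B) = \Phi(A)\Phi(B \cof A)$. If moreover $\pi_*LA \to \pi_*LB$ is injective and $B \cof A$ is trivial, then $\delta(B) = \delta(A)$ whenever both are defined. In particular $\delta(A \ltimes W) = \delta(A)$.
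\end{lemma}

\begin{proof}
The connected Hopf algebra $\pi_*\Sigma B$ is free over its Hopf subalgebra $\pi_*\Sigma A$ \cite[Thm. 4.4]{MM}, and $\Sigma(B \cof A) \simeq \Sigma B \cof \Sigma A$. This gives the first claim. The second follows from (S1) and Theorem \ref{thm trivial}, because $\cL_p$ turns products into sums. Finally, $A \to A \ltimes W$ has a retraction, and
\begin{equation}
\label{eqn base change}
    (A \ltimes W)\cof A \simeq k \ltimes (W \otimes_A k).\qedhere
\end{equation}
\end{proof}

For the rest of this section $k = \FF_2$. The next lemma is a simplicial form of an argument from the theory of Golod homomorphisms \cite{levin}.

\begin{lemma}
\label{lem socle}
Let $B$ be pure with $\pi_*B$ Koszul. Let $J$ be a homogeneous ideal with $\fm_BJ = 0$ whose homotopy injects into $(\pi_*\fm_B)^2$, and put $B' = B/J$. Then $\pi_*\Sigma B \to \pi_*\Sigma B'$ is injective, $B' \cof B$ is trivial, and $\Phi(B') = \Phi(B) - s^2\ch J$.
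\end{lemma}

\begin{proof}
For a Koszul ring, $\Tor_h(k,k)$ is a subspace of the $h$th tensor power of the space of generators. So it injects into $\Tor_h(k,k)$ of the quotient by the square of the augmentation ideal. For $\pi_*B$ this quotient map factors through $\pi_*B'$, and the first claim follows from (S4).

Let $B''$ be obtained from $B$ by attaching a cone on $J$, annihilated by the augmentation ideal. Then $B'' \simeq B'$ and $B''/B = J[1]$. The two projections give a map $B'' \to B' \ltimes J[1]$ of $B$-algebras. By \eqref{eqn base change} it induces
\[
    B' \cof B \longrightarrow (B' \ltimes J[1])\cof B' \simeq k \ltimes (J[1] \otimes \Sigma B').
\]
Modulo the unit, this is the natural map $J[1] \otimes \Sigma B \to J[1] \otimes \Sigma B'$, which is injective on homotopy. Composing with a linear retraction gives $B' \cof B \simeq k \ltimes (J[1] \otimes \Sigma B)$. The formula for $\Phi(B')$ now follows from Lemma \ref{lem defect}.
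\end{proof}

We recall some classical facts about divided powers \cite{cartan, dwyer, goerss}. Classes of dimension $m \geq 2$ in an algebra have natural divided powers. If $U$ has one homotopy class, of dimension $m \geq 2$, then its divided square spans $\pi_{2m}\Sym^2U$. The divided square of a product of two classes of positive dimension is zero.

Let $T(a)$ be the trivial algebra on one class of dimension $a$, and for $a \geq 2$ let $\Gamma(a) = \Sigma T(a-1)$. Then $\pi_*\Gamma(a)$ is the divided power algebra on a class $y$ of dimension $a$. It has basis $y^{[j]}$, and it is the exterior algebra on the iterated divided squares $y, y^{[2]}, y^{[4]}, \ldots$. We place the generators of $T(a)$ and $\Gamma(a)$ in whatever degree the context requires.

\begin{prop}
\label{prop truncated}
Let $P$ be an algebra such that $\pi_*P$ is the divided power algebra on a class $y$ of degree $1$ and dimension $m \geq 2$. Then
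\[
    \delta(P_{<3}) = \delta(P_{<4}) = -(s + s^2)\,\Theta_{2m-1}(t^2).
\]
\end{prop}

\begin{proof}
By (S1) and Theorem \ref{thm trivial}, $\ch L\Gamma(a) = s\Theta_{a-1}(t)$. The sequences occurring in $\Theta_{a-1}$ satisfy $i_j + 1 \leq 2^{j-1}a$, so the cells of $\Gamma(a)$ of degree $d$ have dimension at most $da$. Suppose that $B$ is an algebra with each $\pi_*B_d$ concentrated in dimension $da$. Then every class in $\pi_aB_1$ extends to a map $\Gamma(a) \to B$, because the attaching maps of the later cells land in zero groups.

It follows that $P \simeq \Gamma(m)$, and that there is a map $\Gamma(2a) \to \Gamma(a)$ sending the generator to $y^{[2]}$. This map, and the composite $\Gamma(4a) \to \Gamma(2a) \to \Gamma(a)$, make $\pi_*\Gamma(a)$ a free module on the $y^{[j]}$ with $j < 2$ and $j < 4$ respectively. Hence
\begin{equation}
\label{eqn ehp}
    \Gamma(a) \cof \Gamma(2a) \simeq T(a), \qquad \Gamma(a) \cof \Gamma(4a) \simeq \Gamma(a)_{<4}.
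\end{equation}
The first of these is a form of the EHP sequence; compare \cite{goerss, AB}. Sorting sequences according to whether $i_1 = a$ gives
\begin{equation}
\label{eqn theta}
    \Theta_a(t) = s\Theta_{a-1}(t) + s^2\Theta_{2a-1}(t^2).
\end{equation}
Counting dimensions in the long exact sequence (S1), we conclude that $\Gamma(2a) \to \Gamma(a)$ is zero on $\pi_*L$ and that $\Gamma(a) \to T(a)$ is injective on $\pi_*L$. Then $\Gamma(4m) \to \Gamma(m)$ is also zero on $\pi_*L$, and so
\[
    \ch LP_{<4} = s\Theta_{m-1}(t) + s^2\Theta_{4m-1}(t^4).
\]
The ring $\pi_*P_{<4}$ is exterior on $y$ and $y^{[2]}$. Thus it is Koszul, $\Phi(P_{<4}) = (1 - s^{m+1}t)(1 - s^{2m+1}t^2)$, and $\cL_2(\Phi(P_{<4})) = \Theta_m(t) + \Theta_{2m}(t^2)$. Applying \eqref{eqn theta} with $a = m$ and $a = 2m$ gives the stated value of $\delta(P_{<4})$.

Lemma \ref{lem socle} applies to $P_{<4} \to P_{<3}$. By Lemma \ref{lem defect}, it remains to show that this map is injective on $\pi_*L$. For $c = 3, 4$ the map $P \to P_{<c}$ is injective on $\pi_*L$, since $P \to T(m)$ factors through it. So with $C_c = P_{<c} \cof P$, it is enough to show that $C_4 \to C_3$ is injective on $\pi_*L$.

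By \eqref{eqn ehp}, $C_4 \simeq \Sigma\Gamma(4m)$. Its bottom class has degree $4$ and dimension $4m + 1$. Under (S4) it is the class of $y^{[4]}$ in $\Tor_1^{\pi_*P}(\pi_*P_{<4},k)$. Its image in $\Tor_1^{\pi_*P}(\pi_*P_{<3},k)$ is nonzero, because $y^{[4]}$ is not in $(\pi_*\fm_P)^2$. The augmentation ideal of $C_3$ has no homotopy in degrees below $3$, so by (S3) the class is still nonzero in $\pi_*LC_3$. By (S2) there is a map $C_3 \to T(4m+1)$ which detects it. By (S2) again, the composite $C_4 \to T(4m+1)$ is homotopic to
\[
    \Sigma\Gamma(4m) \longrightarrow \Sigma T(4m) = \Gamma(4m+1) \longrightarrow T(4m+1).
\]
Both of these maps are injective on $\pi_*L$, and hence so is $C_4 \to C_3$.
\end{proof}

\section{A model at the prime \texorpdfstring{$2$}{2}}
\label{sec model}

In this section $k = \FF_2$. We replace $R$ by an explicit algebra and read off its defect.

Let $G$ be the free algebra on a class $\gamma_1$ of weight $1$ and dimension $\eps$, together with, when $K = \RR$, a class $\gamma_2$ of weight $2$ and dimension $2$. A free algebra on a class of dimension $1$ has exterior homotopy, and one on a class of dimension $2$ has divided power homotopy. So the weight $w$ part $G_w$ has a single homotopy class $\gamma_w$, of dimension $\eps w$. The product $\gamma_i\gamma_j$ is $\gamma_{i+j}$ if $i$ and $j$ are disjoint, and is zero otherwise. For $w \geq 2$, the divided square of $\gamma_w$ is $\gamma_{2w}$ if $w$ is a power of $2$, and is zero otherwise.

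Since $N_a + N_b \leq N_{a+b}$, we always have $\deg(i+j) \leq \deg i + \deg j$. Call the pair $(i,j)$ \textit{additive} if equality holds. Let $R^{\mathrm{gr}} = k \oplus \bigoplus_{w \geq 1}G_w$, with $G_w$ placed in degree $\deg w$. The product of $G_i$ and $G_j$ is the one in $G$ for additive pairs, and is zero for all other pairs.

\begin{prop}
\label{prop model}
There is an equivalence $R \simeq R^{\mathrm{gr}}$.
\end{prop}

\begin{proof}
Let $\cG = \cR/(\tau - 1)$ be the colimit of the $\cR_d$ under multiplication by $\tau$. It is an ungraded simplicial ring with homotopy $H_*(\PP^\infty(K))$. We first find an equivalence $G \to \cG$. Adding variables does not change this homotopy, so for this step we may take $n = 1$. Then $X_1 = \PP^1(K)$, the irreducible real quadratic forms make up an open disc in $\PP^2(\RR)$, and there are no other irreducible forms. By Theorem \ref{thm indec}, $\pi_*L\cR$ has a basis consisting of the images of $\tau$, $[X_1]$ and, if $K = \RR$, $[X_2]$. These classes define a map $k[\tau] \otimes G \to \cR$, which is an equivalence by (S3). Passing to the colimit gives $G \simeq \cG$.

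Return to general $n$, and let $\cM$ be the algebra with $\cM_d = \bigoplus_{w \leq N_d}G_w$. Both $\cR$ and $\cM$ map to the algebra $\mathcal{C}$ which is $\cG$ in every positive degree. In degree $d$, each map is injective on homotopy, with image everything of dimension at most $\eps N_d$. Thus $\pi_i(\mathcal{C}_d, \cM_d) = 0$ for $i \leq \eps N_d$. On the other hand, $\pi_i(L\cR)_d = 0$ for $i > \eps N_d$ by Theorem \ref{thm indec}. So (S3) gives a lift $\cR \to \cM$, which is necessarily an equivalence. It carries the class of $\tau$ to $1 \in G_0 \subseteq \cM_1$. The algebra $\cM$ is free as a module over the polynomial ring on this element, and the quotient is $R^{\mathrm{gr}}$.
\end{proof}

There are few additive pairs. Call $w$ \textit{low} if $N_d < w \leq N_d + n$ for some $d \geq 1$.

\begin{lemma}
\label{lem numerics}
The following hold.
\begin{enumerate}
    \item If $(i,j)$ is additive, then $\min(i,j) \leq n$, or else $n = 2$ and $i = j = 5$. In both cases $i + j$ is low.
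    \item No additive pair contains a low number, except for $\{2,4\}$ when $n = 2$.
    \item The numbers $N_1, N_2, \ldots$ lie in distinct blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a, b \geq 2$, the quantity $N_{a+b-1} - N_a - N_b$ increases with $a$ and with $b$. At $a = b = 2$ it equals $\binom{n+2}{3} - \binom{n+2}{2} + 1$, which is positive for $n \geq 3$. For $n = 2$ it is $-1$ at $(2,2)$ and $0$ at $(2,3)$. This gives the first half of (1). If $i \leq n$ and $\deg j = d$, then additivity means $N_d < i + j \leq N_d + n$. Also $10$ is low when $n = 2$.

Next, $N_d - N_{d-1} \geq 2n$ for all $d \geq 2$, unless $n = d = 2$. So adding some $i \leq n$ to a low number does not raise its degree, except in the case $4 + 2$ with $n=2$. Since $5$ is not low when $n = 2$, this proves (2). The same inequality, together with $N_1 < 2q \leq 2n < N_2$, proves (3).
\end{proof}

Let $R^\flat$ be obtained from $R^{\mathrm{gr}}$ by setting two kinds of components of the multiplication to zero: the maps $G_i \otimes G_j \to G_{i+j}$ for which $i \neq j$ are not disjoint, and the maps $\Sym^2G_i \to G_{2i}$ for which $i \neq q$.

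\begin{lemma}
\label{lem flat}
$R^\flat$ is an algebra equivalent to $R^{\mathrm{gr}}$.
\end{lemma}

\begin{proof}
Only additive pairs are affected. If $(i,i)$ is additive and $i \neq q$, then $i \leq n < 2i$ or $i = 5$, so $i$ is not a power of $2$. Thus every component that we discard is zero on homotopy groups. As we are working over a field, it is null-homotopic.

Let $Q$ be the quotient of the augmentation ideal by the $G_w$ with $w$ low. Let $C$ be the sum of the $G_w$ with $w$ low, omitting $G_4$ if $n = 2$. By Lemma \ref{lem numerics}, all products vanish in $Q$, the augmentation ideal annihilates $C$, and the discarded components assemble into a map $\psi \colon \Sym^2Q \to C$. Choose $h \colon \Sym^2Q \to C^{\Delta^1}$, of degree zero, with endpoints $0$ and $\psi$.

In $R^{\mathrm{gr}}$, enlarge the summand $C$ to $C^{\Delta^1}$ along the constant paths, still annihilated by the augmentation ideal. Then subtract $h$ from the multiplication. The new product is associative, since products vanish in $Q$. Evaluation at the two endpoints gives equivalences from this algebra to $R^{\mathrm{gr}}$ and to $R^\flat$.
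\end{proof}

\begin{thm}
\label{thm defect}
We have $\delta(R) = -(s + s^2)\,\Theta_{2\eps q - 1}(t^2)$.
\end{thm}

\begin{proof}
Define subspaces $A \subseteq A' \subseteq A'' \subseteq R^\flat$ as follows. Let $A = k \oplus G_q \oplus G_{2q}$, with $G_6$ added if $n = 2$. Let $A'$ be obtained by adding the $G_w$ with $q < w \leq n$. Let $A''$ be obtained by adding all the remaining $G_w$ with $w < 2q$. By Lemma \ref{lem numerics}, the nonzero components of the multiplication of $R^\flat$ come from pairs of the following kinds:
\begin{enumerate}
    \item the pair $(q,q)$, and the pair $(2,4)$ if $n = 2$;
    \item pairs with $i < q \leq j \leq n$ and $n < i + j < 2q$;
    \item pairs with $i \leq n$ for which both $G_j$ and $G_{i+j}$ lie outside $A''$.
\end{enumerate}
Indeed, two disjoint numbers at most $n$ have sum less than $2q$, and if the sum exceeds $n$ then exactly one of them is at least $q$. The indices of degree at least $2$ occurring in $A''$ are low, so they appear only in the pair $(2,4)$. If $G_j$ lies outside $A''$ then $i + j > 2q$, and when $n = 2$ the sum is not $6$, because $1$ and $5$ are not disjoint.

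The list shows that each of the three inclusions has the form $B \subseteq B \ltimes W$, where $W$ is the sum of the added summands. By Lemma \ref{lem defect}, $\delta(R^\flat) = \delta(A)$. Now let $P = \bigoplus_{j \geq 0}G_{jq}$, with $G_{jq}$ in degree $j$. Its homotopy is the divided power algebra on $\gamma_q$, which has dimension $\eps q \geq 2$. We have $A = P_{<3}$ if $n \geq 3$, and $A = P_{<4}$ if $n = 2$. The result follows from Propositions \ref{prop truncated} and \ref{prop model} and Lemma \ref{lem flat}.
\end{proof}

\section{Evaluating the Poincar\'e series}
\label{sec series}

We keep $k = \FF_2$. Let $D$ be $\pi_*R^{\mathrm{gr}}$, regarded as an ordinary ring graded by degree and weight. It has basis $1$ and the $\gamma_w$. The product $\gamma_i\gamma_j$ is $\gamma_{i+j}$ for disjoint additive pairs, and is zero otherwise. Decomposable numbers are low and $4$ is indecomposable, so $\fm_D^3 = 0$ by Lemma \ref{lem numerics}. The \textit{generators} of $D$ are the $\gamma_w$ with $w$ indecomposable, and $D$ is graded by length in these generators.

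\begin{thm}
\label{thm series}
We have $\Phi(D) = \Psi_n(s,t,x)$.
\end{thm}

The ring $D$ need not be Koszul. We will show that it becomes Koszul once we add one cubic element for each exceptional number.

Put $r = n - q$. Order the monomials in the generators by length, then by the exponent of $\gamma_q$, then by the number of factors $\gamma_i$ with $i \leq r$, breaking ties by any monomial order. Form a graph on the indecomposable numbers by joining $i$ and $j$ when $\gamma_i\gamma_j$ is standard. It has no loops, since squares vanish in $D$.

\begin{lemma}
\label{lem triangles}
The graph has no clique of size four. Taking the sum of the vertices is a bijection from its triangles to the exceptional numbers. The degrees of the vertices of the triangle with sum $w$ add up to $\deg w + 1$.
\end{lemma}

\begin{proof}
The decomposable numbers of degree $2$ are the $w$ with $n < w < 2q$, and the standard monomial for such a $w$ is $\gamma_q\gamma_{w-q}$. In particular no number of degree $2$ is exceptional, and the edges between vertices of degree $1$ are the $\{q,u\}$ with $r < u < q$. No two vertices of higher degree are joined, by Lemma \ref{lem numerics}(1). So cliques have size at most three, and every triangle has the form $\{q,u,j\}$ with $r < u < q$ and $\deg j \geq 2$.

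Fix $d \geq 2$, put $N = N_d$, and let $[\beta, \beta + 2q)$ be the block containing $N$. By Lemma \ref{lem numerics}(3), the numbers in $[\beta,N]$ have degree $d$, and those in $(N,\beta + 2q)$ have degree $d + 1$. Adding a disjoint $i \leq n$ to a number does not change its block. Hence the factorizations of $\gamma_w$, for $w \in (N, \beta + 2q)$, correspond to the disjoint sums $w = i + j$ with $i \leq n$ and $j \leq N$. Let $M$ be the set of $m \in (N,\beta + q)$ which are not disjoint sums $i + j$ with $i \leq r$ and $j \leq N$.

We claim that $\{q,u,j\} \mapsto u + j$ is a bijection from the triangles with $\deg j = d$ onto $M$. In such a triangle, $j$ is disjoint from $q$ and from $u$, and $j \leq N < u + j$. So $j$, $N$ and $m = u + j$ all lie in $[\beta,\beta + q)$. No factorization of $\gamma_m$ involves $\gamma_q$, and the standard one has $u > r$. By the choice of order, $m \in M$. The triangle is recovered from the standard monomial of $\gamma_m$, so the map is injective.

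Conversely, any $m \in M$ is decomposable, since $m = (m - \beta) + \beta$. Its standard monomial is $\gamma_u\gamma_j$ with $r < u < q$ and $\beta \leq j \leq N < \beta + q$. Then $\gamma_q\gamma_j \neq 0$. This monomial is standard, being the only one with its value that contains $\gamma_q$. So $\{q,u,j\}$ is a triangle, and the claim is proved.

It remains to see that the indecomposable $w \in (N,\beta + 2q)$ are exactly the $q + m$ with $m \in M$. If $w < \beta + q$, then $w = (w - \beta) + \beta$ is decomposable. If $\beta + q \leq w \leq N + q$, then $w = q + (w - q)$ is decomposable. Otherwise $m = w - q$ lies in $(N,\beta + q)$. In any factorization $w = i + j$ we then have $j < \beta + q$, which forces $i = q + i'$ with $i' \leq r$. Thus $w$ is decomposable if and only if $m \notin M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm series}]
Let $J$ have a basis element $\kappa_w$, of weight $w$ and degree $\deg w + 1$, for each exceptional $w$. Extend the product on $D$ to $\widetilde{D} = D \oplus J$ as follows. If $m$ is decomposable and $c$ is indecomposable, put $\gamma_m\gamma_c = \gamma_c\gamma_m = \kappa_{m+c}$ when $m$ and $c$ are disjoint, $m + c$ is exceptional, and $\deg m + \deg c = \deg(m+c) + 1$. All other new products in the augmentation ideal are zero.

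We check associativity. Let $a, b, c$ be indecomposable. If $(\gamma_a\gamma_b)\gamma_c \neq 0$, then $a, b, c$ are pairwise disjoint, $w = a + b + c$ is exceptional, and $\deg a + \deg b + \deg c = \deg w + 1$. Conversely, assume these conditions. If $(a,b)$ were not additive, we would have $\deg(a+b) + \deg c \leq \deg w$, and $w$ would be decomposable. So $(a,b)$ is additive and $(\gamma_a\gamma_b)\gamma_c = \kappa_w$. The conditions are symmetric in $a, b, c$, which proves associativity.

By Lemma \ref{lem triangles}, each $\kappa_w$ is the value of exactly one triangle, and every triangle has such a value. Divisors of standard monomials are standard, so the standard monomial of $\kappa_w$ is that triangle. Hence the standard monomials of $\widetilde{D}$ are exactly the cliques. By Lemma \ref{lem standard}, $\widetilde{D}$ is Koszul and
\[
    \Phi(\widetilde{D}) = 1 - s\sum_{w \text{ indec.}} x^w t^{\deg w} + s^2 \sum_{w \text{ dec.}} x^w t^{\deg w} - s^3\ch J.
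\]
Lemma \ref{lem socle} applies to $\widetilde{D} \to D$ and gives $\Phi(D) = \Phi(\widetilde{D}) - s^2\ch J = \Psi_n(s,t,x)$.
\end{proof}

\section{Conclusion}
\label{sec conclusion}

We can now prove the two remaining theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm two}]
By Theorem \ref{thm indec},
\[
    \cB_{K,\FF_2} = \ch LR = \cL_2(\Phi(R)) + \delta(R).
\]
The algebra $R^{\mathrm{gr}} \simeq R$ is pure, with weight $w$ in dimension $\eps w$. So (S4) and Theorem \ref{thm series} give $\Phi(R) = \Psi_n(s,t,s^\eps)$. Theorem \ref{thm defect} gives $\delta(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm odd}]
Let $k = \FF_p$ with $p$ odd. The reduced homology of $X_d = \PP^{N_d}(\RR)$ is zero when $N_d$ is even, and is spanned by the fundamental class when $N_d$ is odd. Let $W$ be the span of these classes. They are nonzero in $H_*(X_d,Z_d)$, because $X_d \setminus Z_d$ is open and nonempty for $n \geq 2$. By Theorem \ref{thm indec} and (S2), there is a map $\cR \to k \ltimes W$ which detects them.

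Collapsing each $X_d$ to a point gives a map $\cR \to k[\tau]$. Together, the two maps give an equivalence $\cR \simeq k[\tau] \ltimes W$, with $\tau W = 0$. By \eqref{eqn base change}, $R$ is the trivial algebra on $W \otimes_{k[\tau]}k$, whose series is $(1 + st)\ch W$. Now apply Theorems \ref{thm indec} and \ref{thm trivial}.
\end{proof}

\begin{cor}
\label{cor growth}
Let $\rho \approx 1.32$ be the real root of $\rho^3 = \rho + 1$. For every $n \geq 2$,
\[
    \dim H^*_c(\irr_{d,n}(\RR);\FF_2) \geq (1 - o(1))\,\rho^d/d \qquad \text{as } d \to \infty.
\]
The same bound holds for the number of cells in any CW structure on the one-point compactification of $\irr_{d,n}(\RR)$.
\end{cor}

\begin{proof}
The numbers $N_2$ and $N_3$ are not low, and all products among $G_{N_2}$ and $G_{N_3}$ vanish in $R^\flat$. So the trivial algebra $k \ltimes (G_{N_2} \oplus G_{N_3})$ is a retract of $R^\flat$. By Theorem \ref{thm trivial}, the dimension of $\pi_*(LR)_d$ is at least the number of Lyndon words of degree $d$ in two letters of degrees $2$ and $3$. This number is asymptotic to $\rho^d/d$.
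\end{proof}

We have not determined the mod $p$ Betti numbers of $\irr_{d,n}(\CC)$ for odd $p$, nor the orders of the torsion in the integral cohomology. Theorem \ref{thm indec} still applies at odd primes, but our analysis of the multiplication in Sections \ref{sec model} and \ref{sec series} uses that a binary digit cannot be added to itself without a carry.

\end{document}
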